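\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3.4cm,right=3.4cm,top=3.6cm,bottom=3.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\treed}{\mathcal{T}_d}
\newcommand{\Sy}{\mathrm{Sym}(\Omega)}
\newcommand{\autd}{\mathrm{Aut}(\treed)}
\newcommand{\Alt}{\mathrm{Alt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmq}[thm]{Remark}

\title[Simplicity and almost prescribed local action]{A short proof of simplicity for groups with almost prescribed local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Le Boudec's simplicity theorem for the groups $G(F,F')$ of tree automorphisms. It rests on the observation that in a proper quotient, the rigid stabilizers of all half-trees have the same image. We also compute the abelianization of the type-preserving subgroup. This unifies his theorems on simple subgroups of index two and eight, and gives a necessary and sufficient condition for simplicity.
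\end{abstract}

\maketitle

\section{Introduction}

\subsection{Almost prescribed local action}

Let $\treed$ be the regular tree of degree $d\geq 3$, with edges properly colored by a set $\Omega$ of size $d$. An automorphism of $\treed$ induces a permutation of $\Omega$ at each vertex. For $F\leq \Sy$, the automorphisms that only induce elements of $F$ form the group $U(F)$ of Burger and Mozes \cite{BM}. For $F\leq F'\leq \Sy$, Le Boudec \cite{LB} studied the larger group $G(F,F')$, in which finitely many of these permutations are allowed to lie in $F'\setminus F$. He found in this family simple groups with new geometric properties and new behaviour with respect to lattices.

\subsection{Simplicity}

Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorems 1.1 and 4.13]{LB}}] \label{thm-main}
Suppose that $F$ is transitive, and that the subgroups $[F'_a,F'_a]$ and $F_a$, $a\in\Omega$, generate $F'$. Then the type-preserving subgroup $G(F,F')^\star$, which has index two in $G(F,F')$, is simple.
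\end{thm}

Here is the idea. For a half-tree $H$, let $R(H)$ be the group of elements supported in $H$. A non-trivial normal subgroup contains an element sending $H$ into its complement, and another doing the opposite. So in the quotient, the two sides of an edge give the same subgroup, and this propagates from edge to edge: \emph{all the $R(H)$ have the same image}. They generate the group and two of them commute, so the quotient is abelian. An abelian quotient is then seen to be trivial by looking at one vertex at a time.

The proof in \cite{LB} uses the classification of actions on trees to find hyperbolic elements in normal subgroups. It then needs a double commutator lemma, the non-solvability of $R(H)$, a description of the smallest non-trivial normal subgroup, and Tits' simplicity theorem \cite{Tits} applied to $U(F)$. None of these is used here, and our proof quotes no external result.

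General criteria have since been found which imply that the proper quotients are abelian: see Le Boudec \cite[Proposition 4.6]{LB-urs} and Garrido--Reid \cite[Theorem 1.6 and Corollary 1.8]{GR}, and also the earlier work of M\"oller--Vonk \cite{MV} on closed groups. These are the closest results to ours. The argument of \cite{GR} shows that rigid stabilizers are non-abelian, places their derived subgroups in every non-trivial normal subgroup, and then handles two different rigid stabilizers by moving them inside a third. On a regular tree, Lemma \ref{lem-collapse} replaces these three steps, and its proof involves no commutator identity.

The remaining ingredients are not new, and we reprove them. The generators in Lemmas \ref{lem-lift} and \ref{lem-gen} are those of \cite[Lemma 3.4 and Proposition 3.7]{LB}. The infinite product in Lemma \ref{lem-comm} is the easiest case of a device of Tits \cite{Tits}, also used in \cite{GR}. Displacing a support by an element of a normal subgroup goes back at least to Higman \cite{Hig} and Epstein \cite{Ep}. The scheme ``proper quotients are abelian and the group is perfect'' is that of Iwasawa's lemma, and Caprace--R\'emy \cite{CR} obtain abelian quotients of twin tree lattices by a similar identification of images of root groups.

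\subsection{The index of the simple subgroup}

For a permutation group $E$, let $E^+$ be the subgroup generated by the point stabilizers. Assuming that $F$ and $F'$ have the same orbits, $G(F,F')$ is known to be virtually simple exactly when $F$ is transitive and $F'=F'^+$; see Caprace--Reid--Wesolek \cite[\S 9.2]{CRW} and \cite[Proposition 6.8]{LB-urs}. Our argument also determines the index, in terms of the finite abelian group
\[ A = F' \big/ \, [F',F']\,F^+ . \]
We have not found this computation in the literature.

\begin{thm} \label{thm-index}
Suppose that $F$ is transitive and $F'=F'^+$, and write $G=G(F,F')^\star$. Then $[G,G]$ is simple and $G/[G,G]\simeq A\times A$. Thus $G(F,F')$ has a simple subgroup of index $2|A|^2$.
\end{thm}

The second simplicity theorem of \cite{LB} is a case where $|A|=2$. For $F=\Alt(\Omega)$ it is attributed there to Bader, Caprace, Gelander and Mozes.

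\begin{cor}[{\cite[Theorem 1.2]{LB}}] \label{cor-eight}
If $F=F^+$ is transitive and $(F':F)=2$, then $G(F,F')$ has a simple subgroup of index eight.
\end{cor}

We also obtain the optimal form of Theorem \ref{thm-main}, which covers more groups (Example \ref{ex-ico}).

\begin{cor} \label{cor-iff}
Let $F\leq F'$ have the same orbits. Then $G(F,F')^\star$ is simple if and only if $F$ is transitive and $F'=F'^+=[F',F']\,F^+$.
\end{cor}

\subsection{Simple groups without lattices}

In \cite{LB} the following application relies on the theorem of index eight. With a different choice of permutation groups, Theorem \ref{thm-main} is enough.

\begin{cor}[{\cite[Corollary 1.5]{LB}}] \label{cor-lattice}
There is a compactly generated locally compact group that is simple, has asymptotic dimension one, and contains no lattice.
\end{cor}

\subsection*{Organization of the paper}

Section \ref{sec-notation} fixes the notation. The whole proof of Theorem \ref{thm-main} is in Sections \ref{sec-prelim} and \ref{sec-simple}. The last two sections are complements: Section \ref{sec-derived} proves Theorem \ref{thm-index} and its two corollaries, and Section \ref{sec-lattices} proves Corollary \ref{cor-lattice}.

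\section{Notation and terminology} \label{sec-notation}

\subsection{Local permutations}

Each vertex of $\treed$ lies on exactly one edge of each color. If $g\in\autd$ sends the edge of color $a$ at $v$ to the edge of color $b$ at $gv$, we set $\sigma(g,v)(a)=b$. These \emph{local permutations} satisfy
\begin{equation} \label{eq-rule}
\sigma(gh,v)=\sigma(g,hv)\,\sigma(h,v).
\end{equation}
Conversely, let $(\sigma_v)$ be a family of permutations with $\sigma_v(a)=\sigma_w(a)$ whenever $v$ and $w$ are joined by an edge of color $a$. Choosing the image of one vertex and proceeding outwards, we get an automorphism whose local permutations are the $\sigma_v$. This applies in particular to constant families.

The \emph{singularities} of $g$ are the elements of $S(g)=\{v : \sigma(g,v)\notin F\}$. So $g\in G(F,F')$ means that all $\sigma(g,v)$ lie in $F'$ and $S(g)$ is finite, and $g\in U(F)$ means that $S(g)$ is empty. Two vertices have the same \emph{type} if their distance is even. We write
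\[ G=G(F,F')^\star \quad\text{and}\quad U=U(F)\cap G \]
for the type-preserving subgroups of $G(F,F')$ and $U(F)$. The automorphisms with trivial local permutations are transitive on vertices, so $G$ is infinite and has index two in $G(F,F')$. We fix an edge $e_0$ with vertices $v_0,v_1$, and we write $[x,y]=xyx^{-1}y^{-1}$.

\begin{center}
\emph{Unless stated otherwise, $F$ is transitive.}
\end{center}

\subsection{Half-trees}

Let $H(v,a)$ be the set of vertices $w\neq v$ such that the geodesic from $v$ to $w$ starts with the color $a$. These sets are the \emph{half-trees}, and for fixed $v$ they are the \emph{branches} at $v$. The complement $H^c$ of a half-tree $H$ is the half-tree on the other side of the same edge. The \emph{rigid stabilizer} $R(H)$ is the group of elements of $G$ fixing $H^c$ pointwise. It increases with $H$, it commutes with $R(H^c)$, and $gR(H)g^{-1}=R(gH)$ for $g\in G$.

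If $v$ and $w$ have the same type, a constant family in $F$ gives an element of $U$ sending $H(v,a)$ onto $H(w,b)$, for any $a,b$. Every half-tree contains branches at vertices of both types. Therefore
\begin{equation} \label{eq-compress}
\text{any half-tree can be sent into any other by an element of $G$.}
\end{equation}

\section{Preliminaries} \label{sec-prelim}

\subsection{Generators}

Let $K_v=\{g\in G : gv=v,\ S(g)\subset\{v\}\}$. By \eqref{eq-rule} this is a subgroup containing the stabilizer $U_v$, we have $uK_vu^{-1}=K_{uv}$ for $u\in U$, and $g\mapsto\sigma(g,v)$ is a homomorphism $K_v\to F'$.

\begin{lem} \label{lem-lift}
Let $v$ be a vertex.
\begin{enumerate}[label=(\alph*)]
\item Every $\rho\in F'$ has a preimage $k_{v,\rho}\in K_v$ that lies in $R(H(v,a)^c)$ whenever $\rho(a)=a$.
\item The kernel of $K_v\to F'$ is the product of the groups $U\cap R(H(v,a))$, $a\in\Omega$.
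\end{enumerate}
\end{lem}

\begin{proof}
(a) For each $a$ choose $f_a\in F$ with $f_a(a)=\rho(a)$, taking $f_a=1$ if $\rho(a)=a$. Let $k_{v,\rho}$ fix $v$, with local permutation $\rho$ at $v$ and $f_a$ throughout $H(v,a)$.

(b) The kernel consists of the elements of $U$ fixing $v$ and its neighbours. Such an element is the product of its restrictions to the branches at $v$, each extended by the identity.
\end{proof}

\begin{lem} \label{lem-gen}
The subgroups $K_v$ generate $G$. If $F'=F'^+$, then so do the subgroups $R(H)$.
\end{lem}

\begin{proof}
Let $g\in G$. If $v\in S(g)$, take $k\in K_v$ with $\sigma(k,v)=\sigma(g,v)^{-1}$. By \eqref{eq-rule} we have $S(gk)=k^{-1}(S(g)\setminus\{v\})$, so by induction we may assume that $g\in U$. If $gv_0\neq v_0$, these vertices are at distance at least two. Let $w$ be the neighbour of $gv_0$ between them. As $U_w$ is transitive on the neighbours of $w$, an element of $U_w\leq K_w$ brings $gv_0$ closer to $v_0$. Repeating this, we reach $U_{v_0}\leq K_{v_0}$.

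If $F'=F'^+$, then $K_v$ is generated by the kernel of $K_v\to F'$ and the $k_{v,\rho}$ for which $\rho$ has a fixed point. The second assertion thus follows from Lemma \ref{lem-lift}.
\end{proof}

\subsection{Elements without singularities}

\begin{lem} \label{lem-comm}
For every half-tree $H$, each $u\in U\cap R(H)$ is a commutator in $U$.
\end{lem}

\begin{proof}
Write $H=H(v,a)$, and consider a line through $v$ colored alternately by two colors other than $a$. Let $t\in U$ be the translation of length two along this line with trivial local permutations. The half-trees $t^nH=H(t^nv,a)$ are pairwise disjoint, so $z=\prod_{n\geq 0}t^nut^{-n}$ is a well-defined automorphism. It fixes $v$, and each of its local permutations is trivial or is a local permutation of $u$. Hence $z\in U$. Since $z=u\cdot tzt^{-1}$, we have $u=[z,t]$.
\end{proof}

\section{Simplicity} \label{sec-simple}

\subsection{Half-trees in a quotient}

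Note first that
\begin{equation} \label{eq-displace}
\text{every automorphism $n\neq 1$ satisfies $nH\cap H=\emptyset$ for some half-tree $H$.}
\end{equation}
Indeed, let $nv\neq v$. Since $d\geq 3$, some branch $H$ at $v$ contains neither $nv$ nor $n^{-1}v$. Then $nH$ is a branch at $nv$ that does not contain $v$. The vertices of $H$ are closer to $v$ than to $nv$, and the opposite holds in $nH$.

\begin{lem} \label{lem-collapse}
Let $N$ be a non-trivial normal subgroup of $G$. Then all the groups $R(H)$ have the same image in $G/N$, and this image is abelian.
\end{lem}

\begin{proof}
Denote the image of $R(H)$ by $\bar R(H)$. By \eqref{eq-displace} there are $n\in N$ and a half-tree $H_0$ disjoint from $nH_0$. Given $H$, use \eqref{eq-compress} to find $g\in G$ with $gH\subset H_0$. Then $m=g^{-1}ng\in N$ sends $H$ into $H^c$, so that $\bar R(H)=\bar R(mH)\leq \bar R(H^c)$. Exchanging $H$ and $H^c$, we get
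\[ \bar R(H)=\bar R(H^c). \]
This group is therefore abelian, and depends only on the edge that bounds $H$.

If $H$ and $H'$ are distinct branches at one vertex, then $H'\subset H^c$, so $\bar R(H')\leq\bar R(H^c)=\bar R(H)$. By symmetry $\bar R(H')=\bar R(H)$. Thus adjacent edges give the same group, and the tree is connected.
\end{proof}

\subsection{Proof of the theorem}

\begin{prop} \label{prop-quotient}
If $F'=F'^+$ and $N$ is a non-trivial normal subgroup of $G$, then $G/N$ is a quotient of $A\times A$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem-gen} and \ref{lem-collapse}, the group $G/N$ is abelian. By Lemma \ref{lem-comm}, it follows that $N$ contains every $U\cap R(H)$. So by Lemma \ref{lem-lift}, the map $K_v\to G/N$ factors through a homomorphism $F'\to G/N$. This homomorphism kills $[F',F']$. It also kills each $\rho\in F_a$, because $k_{v,\rho}\in U\cap R(H(v,a)^c)$. Hence the image of $K_v$ in $G/N$ is a quotient of $A$. Finally, the $K_v$ generate $G$, and each is conjugate to $K_{v_0}$ or $K_{v_1}$.
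\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The subgroups $[F'_a,F'_a]$ and $F_a$ lie both in $F'^+$ and in $[F',F']\,F^+$. So $F'=F'^+$ and $A$ is trivial, and Proposition \ref{prop-quotient} says that $G$ is simple.
\end{proof}

\section{The derived subgroup} \label{sec-derived}

In the first two subsections we assume that $F'=F'^+$, and we write $D=[G,G]$.

\subsection{Simplicity of $D$}

\begin{prop} \label{prop-derived}
The group $D$ is non-trivial and simple.
\end{prop}

\begin{proof}
The $R(H)$ generate $G$, so by \eqref{eq-compress} none of them is trivial. A non-trivial element of $R(H)$ has a conjugate in $R(H^c)$, so it is not central, and $D\neq 1$. Lemma \ref{lem-collapse} applied to $D$ now gives $G=D\,R(H)$ for every half-tree $H$.

Let $N$ be a non-trivial normal subgroup of $D$. By \eqref{eq-displace}, choose $n\in N$ and $H$ with $nH\cap H=\emptyset$, and let $H_1,H_2,H_3\subset H$ be disjoint half-trees. Take $x_1\neq 1$ in $R(H_1)$, and then $x_2\in R(H_2)$ such that $x=x_1x_2\in D$. The element $y=[x,n]$ lies in $N$ and agrees with $x$ on $H$. So $y\neq 1$, and $y$ commutes with $R(H_3)$. Since $G=D\,R(H_3)$, every $G$-conjugate of $y$ is a $D$-conjugate of $y$, and hence lies in $N$. Thus $N$ contains a non-trivial normal subgroup of $G$, which contains $D$ by Proposition \ref{prop-quotient}.
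\end{proof}

\subsection{The abelianization}

The following construction extends the count of singularities modulo two in \cite[Proposition 4.17]{LB}.

\begin{prop} \label{prop-onto}
There is a surjective homomorphism $G\to A\times A$.
\end{prop}

\begin{proof}
Write $A$ additively, and let $\chi:F'\to A$ be the projection. Fix $b\in\Omega$. As $F$ is transitive and $\chi(F_b)=0$, the formula $\beta(f(b))=\chi(f)$, $f\in F$, defines a map $\beta:\Omega\to A$. It satisfies $\chi(f)=\beta(f(a))-\beta(a)$ for all $f\in F$ and $a\in\Omega$.

Let $a_v$ be the color of the edge at $v$ that leads towards the midpoint $p$ of $e_0$, and set
\[ \delta(g,v)=\chi(\sigma(g,v))+\beta(a_v)-\beta(a_{gv}). \]
If $v$ is not on the segment from $p$ to $g^{-1}p$, then $a_{gv}=\sigma(g,v)(a_v)$. If moreover $v\notin S(g)$, it follows that $\delta(g,v)=0$. So for $i=0,1$ the sum $\varphi_i(g)=\sum_v\delta(g,v)$, taken over the vertices of the same type as $v_i$, is finite. By \eqref{eq-rule} we have $\delta(gh,v)=\delta(g,hv)+\delta(h,v)$, so $\varphi_i:G\to A$ is a homomorphism.

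Given $i$ and $\rho\in F'_a$, go from $v_i$ along an edge whose color is neither $a$ nor that of $e_0$, and then along an edge of color $a$. We reach a vertex $v$ of the type of $v_i$ with $a_v=a$. The element $k=k_{v,\rho}$ fixes $v$ and $p$, and has no singularity other than $v$. Hence $\varphi_i(k)=\chi(\rho)$ and $\varphi_{1-i}(k)=0$. Since the $F'_a$ generate $F'$, the map $(\varphi_0,\varphi_1)$ is onto.
\end{proof}

\subsection{Proofs of the results}

\begin{proof}[Proof of Theorem \ref{thm-index}]
By Proposition \ref{prop-derived}, $D$ is non-trivial and simple. The group $G/D$ has order at most $|A|^2$ by Proposition \ref{prop-quotient}, and maps onto $A\times A$ by Proposition \ref{prop-onto}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-eight}]
By transitivity $F'=FF'_a=F^+F'_a$, so $F'=F'^+$. Since $[F',F']\leq F=F^+$, the group $A=F'/F$ has order two. Apply Theorem \ref{thm-index}.
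\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-iff}]
The conditions are sufficient by Proposition \ref{prop-quotient}. Conversely let $G$ be simple, with $F$ not assumed transitive. Being infinite, $G$ has no non-trivial finite quotient.

If $O\neq\Omega$ were an orbit of $F'$, then counting the edges with color in $O$ between $v_0$ and $gv_0$ would give a homomorphism from $G$ onto $\mathbb{Z}/2\mathbb{Z}$. So $F'$ and $F$ are transitive. If $v$ and $w$ are joined by an edge of color $a$, then $\sigma(g,v)^{-1}\sigma(g,w)\in F'_a$. The class of $\sigma(g,v)$ in $F'/F'^+$ is therefore independent of $v$. This defines a homomorphism $G\to F'/F'^+$, which is onto by Lemma \ref{lem-lift}. So $F'=F'^+$, and then $A$ is trivial by Proposition \ref{prop-onto}.
\end{proof}

\begin{rmq}
The more general situation of \cite[Theorem 4.19]{LB} is covered as well. There $F\leq F''\leq F'$ have the same orbits, $(F':F'')=2$, and $G(F,F'')^\star$ is simple. By Corollary \ref{cor-iff}, $F$ is transitive and $F''=F''^+=[F'',F'']\,F^+$. Hence $F'=F''F'_a=F'^+$ and $A=F'/F''$, and the simple subgroup again has index eight.
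\end{rmq}

\begin{ex} \label{ex-ico}
Let $F'=\Alt(5)$ act on the twelve cosets of a subgroup of order five. The subgroup $F=\Alt(4)$ is simply transitive. All the groups $[F'_a,F'_a]$ and $F_a$ are trivial, so Theorem \ref{thm-main} does not apply. But $F'=F'^+=[F',F']$, so $G(F,F')^\star$ is simple.
\end{ex}

\section{Lattices} \label{sec-lattices}

We give $G$ its usual locally compact topology \cite[\S 3.1]{LB}, in which $U$ is open and carries the topology induced by $\autd$. Each $K_v$ is compact and open, since the kernel of $K_v\to F'$ is. The subgroup generated by $K_{v_0}\cup K_{v_1}$ contains all the $K_v$, because conjugation by $U_v\leq K_v$ permutes transitively the $K_w$ with $w$ adjacent to $v$. So $G$ is compactly generated by Lemma \ref{lem-gen}.

In the next proof only the choice of example is ours. The volume argument is that of \cite[\S 7.2]{LB}, and the dimension argument spells out the special case of \cite{BD} used in \cite[\S 5.1]{LB}. We denote by $B_n$ and $\Sigma_n$ the ball and the sphere of radius $n$ around $v_0$.

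\begin{proof}[Proof of Corollary \ref{cor-lattice}]
Let $d=9$, let $F$ be the dihedral group of order $18$, and let $F'=\Alt(9)$. Each $F_a$ is generated by a product of four transpositions, and these generate $F$, so $F\leq F'$. The groups $F'_a\simeq\Alt(8)$ are perfect and generate $F'$. Hence $G$ is simple by Theorem \ref{thm-main}.

\smallskip
\emph{There is no lattice.} The generator of $F_a$ is the square of a product of two $4$-cycles. So $F_a$ lies in a cyclic group $C_a\leq F'_a$ of order four. For $n\geq 1$, let $P_n$ be the group of $g\in G$ that fix $B_n$ pointwise, with $S(g)\subset\Sigma_n$ and $\sigma(g,v)\in C_{a_v}$ for $v\in\Sigma_n$. Here $a_v$ is the color at $v$ leading towards $v_0$. Let $U_n$ be the pointwise stabilizer of $B_n$ in $U$, and let $s_n=|\Sigma_n|=9\cdot 8^{n-1}$.

The local permutations on $\Sigma_n$ give a homomorphism $P_n\to(\mathbb{Z}/4\mathbb{Z})^{s_n}$, which is onto by Lemma \ref{lem-lift}(a). Its kernel is $U_{n+1}$, and $U_n$ is the preimage of the subgroup of elements of order at most two. Thus $(P_n:U_n)=(U_n:U_{n+1})=2^{s_n}$, and for a Haar measure $\mu$,
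\[ \mu(P_n)=2^{\,s_n-(s_1+\cdots+s_{n-1})}\,\mu(U_1)\longrightarrow\infty. \]
Let $\Gamma\leq G$ be discrete, so that $\Gamma\cap U_n=1$ for large $n$. If $g\in\Gamma\cap P_n$, then $g^2\in U_n$, so $g^2=1$. This forces $g\in U_n$, and so $g=1$. Therefore $P_n$ injects into $G/\Gamma$ for large $n$, and $\Gamma$ has infinite covolume.

\smallskip
\emph{The asymptotic dimension is one.} Use the word metric of $K_{v_0}\cup K_{v_1}$. It is unbounded, so the dimension is not zero. Fix an integer $r\geq 1$. By induction on $r$, an element $h$ of length at most $r$ satisfies $hv_0\in B_{2r}$ and $S(h)\subset B_{2r}$. As trees have asymptotic dimension at most one, for some $L$ we can cover $\treed$ by two families of sets of diameter at most $L$, distinct members of one family being more than $2r$ apart. Pull these sets back by $g\mapsto gv_0$, and split each preimage into its components for chains with steps of length at most $r$. We get two families of $r$-separated sets covering $G$, and it remains to bound their diameters.

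Translate a component so that it contains $1$. Its elements $g$ then satisfy $gv_0\in B_L$. Following a chain from $1$ and using $S((gh)^{-1})\subset S(g^{-1})\cup gS(h^{-1})$, we also get $S(g^{-1})\subset B_{L+2r}$. For elements with these two properties, the restriction of $g^{-1}$ to $B_{L+2r+1}$ takes finitely many values, and by \eqref{eq-rule} it determines the coset $gU_{v_0}$. So they lie in a bounded set that depends only on $L$ and $r$.
\end{proof}

\end{document}
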